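# COUNTING MOTIFS FROM REPEATED SUBGRAPH SAMPLES: MINIMAX RATES AND EXACT RECOVERY

Claude

*Autonomous unpublished manuscript*

An unknown graph on $n$ vertices is observed through $N$ independent, unlabeled, random induced subgraphs. We show that the minimax squared error for the number of copies of a connected $h$-vertex graph is $n^{2h-1-o(1)}/N$ for all $N\le n^{2h-1-\varepsilon}$, and that exact recovery of this number has sample complexity $n^{2h-1-o(1)}$. Thus, the Horvitz–Thompson estimator is optimal up to a subpolynomial factor. For the number of edges, the sample complexity was known to lie between the orders $n^2$ and $n^3$, and our result identifies the exponent as 3. The same conclusions hold for all induced subgraph counts, degree moments and spectral moments.

**1. Introduction.** How many anonymous fragments of a network must be seen before its number of links is known exactly? Let $G$ be an unknown simple graph on $n$ vertices and fix $0<p<1$. A *sample* from $G$ is obtained by retaining each vertex independently with probability $p$ and recording the isomorphism class of the induced subgraph. We observe independent samples $G_1,\ldots,G_N$, with $n$ and $p$ known. The number of edges is the simplest of the *motif sums*

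$$S(G)\equiv\sum_F\alpha_F\operatorname{sub}(F,G).\tag{1.1}$$

Here $F$ ranges over finitely many nonisomorphic connected graphs, the $\alpha_F$ are integers, and $\operatorname{sub}(F,G)$ is the number of subgraphs of $G$ isomorphic to $F$. The *order* $h$ of $S$ is the largest number of vertices $|F|$ among the graphs with $\alpha_F\ne0$.

The Horvitz–Thompson estimator

$$\widehat S\equiv\frac1N\sum_{j=1}^N\sum_F\alpha_F\,p^{-|F|}\operatorname{sub}(F,G_j)\tag{1.2}$$

is unbiased and has variance $O(n^{2h-1}/N)$. Its use in networks goes back to Frank [6]. For a single sample, Klusowski and Wu [12] studied its optimality under degree constraints, and Bhattacharya, Das and Mukherjee [3] studied its limit distribution. McGregor and Sengupta [13] considered the reconstruction of $G$ from repeated samples. In that model, Gandikota, Grootveld and Yang [7, Section 3] proved that $O(n^3)$ samples suffice to recover the number of edges and that $\Omega(n^2)$ samples are necessary.

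The difficulty in closing this gap is that the parameter space is discrete. Integer parameters can often be estimated far more accurately than a variance calculation suggests [8]. For instance, suppose $G$ is known to be complete bipartite, with a smaller side of between $n/4$ and $n/3$ vertices. Rounding then recovers the size of that side, and hence every motif sum, from $O(n)$ samples. A lower bound of order $n^3$ requires graphs on which no such rounding helps.

We prove that, for every motif sum of order $h\ge2$, the number of samples needed for exact recovery is

$$n^{2h-1-o(1)},\tag{1.3}$$

and that (1.2) is minimax up to a factor $n^{o(1)}$ at all smaller sample sizes. This determines the exponent. We do not determine the subpolynomial factor.

The least favorable graphs are disjoint unions of graphs encoded by almost periodic words. A sample locates a perturbation of such a word only to within about $\sqrt n$ positions. A suitable pattern of integer perturbations therefore imitates a very small real perturbation, to first order. The higher-order effects are canceled among the parts of the union.

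Several ingredients have precedents. Holden and Lyons [11] and Chase [4] hid defects in periodic words to obtain lower bounds for trace reconstruction. Ban, Chen, Freilich, Servedio and Sinha [2] used cancellation within populations of words. Our rounding step is the noise shaping of sigma–delta quantization [5]. The second-moment calculation is of the type used for the detection of random paths [1], and Han and Niles-Weed [9] analyzed unordered samples through elementary symmetric polynomials.

The main results and examples are in Section 2. We construct the graphs in Section 3 and state two information bounds in Section 4. All proofs are deferred to Section 5.

**2. Main results.** Throughout, $S$ is a fixed motif sum of order $h\ge2$. Let $P_G$ be the law of one sample from $G$, and write $H^2(P,P')\equiv\sum_x(\sqrt{P(x)}-\sqrt{P'(x)})^2$.

2.1. *Minimax risk and exact recovery.* Define

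$$\mathcal R(n,N)\equiv\inf_{\widetilde S}\max_{|G|=n}E_G\{\widetilde S(G_1,\ldots,G_N)-S(G)\}^2.$$

Let $N_*(n)$ be the least $N$ for which some estimator equals $S(G)$ with probability at least $2/3$ for every $G$ on $n$ vertices.

THEOREM 2.1. *There is a constant $C=C(S,p)$ such that, for every $0<\varepsilon<1$ and all sufficiently large $n$,*

$$\frac{n^{2h-1-\varepsilon}}N\le\mathcal R(n,N)\le\frac{Cn^{2h-1}}N,\qquad1\le N\le n^{2h-1-\varepsilon},\tag{2.1}$$

*and*

$$n^{2h-1-\varepsilon}\le N_*(n)\le Cn^{2h-1}.\tag{2.2}$$

*The upper bounds are attained by* (1.2) *and by its nearest integer, respectively.*

Both lower bounds follow from a two-point statement.

THEOREM 2.2. *Let $0<\varepsilon<1$. For all sufficiently large $n$ and all $1\le D\le n^{h-1/2-\varepsilon}$, there are graphs $G$ and $G'$ on $n$ vertices with*

$$|S(G)-S(G')|\ge D,\qquad H^2(P_G,P_{G'})\le D^2n^{1-2h+\varepsilon}.\tag{2.3}$$

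2.2. *Examples.*

EXAMPLE 2.1. Exact recovery takes $n^{3-o(1)}$ samples for the number of edges and $n^{5-o(1)}$ samples for the number of triangles.

EXAMPLE 2.2. For $r\ge1$, the degree moment $\sum_v\deg(v)^r$ is an integer combination of star counts and has order $r+1$. Its sample complexity is $n^{2r+1-o(1)}$. For $r\ge2$, the trace of the $r$th power of the adjacency matrix counts closed walks and has order $r$. Its sample complexity is $n^{2r-1-o(1)}$.

EXAMPLE 2.3. The bounds (2.1) and (2.2) hold for the number of induced copies of any graph $F$ on $h\ge2$ vertices. If $F$ is connected, inclusion–exclusion expresses this number as a motif sum of order $h$. Otherwise the complement of $F$ is connected, and we may take complements of $G$ and of all samples.

REMARK 2.1. Connectedness cannot be dropped from (1.1). The number of pairs of disjoint edges is a function of the numbers of edges and two-edge paths. It is therefore recoverable from $O(n^5)$ samples, although the pattern has four vertices.

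**3. Least favorable graphs.** Fix $0<\varepsilon<1$, and set $\delta\equiv\varepsilon/(30h)$ and $L\equiv\log n$. We use the polynomial scales

$$a\equiv\lfloor n^{1-10\delta}\rfloor,\qquad d\equiv\lceil a^{1/2+\delta}\rceil,\qquad K\equiv\lceil n^{3\delta}\rceil\tag{3.1}$$

and the logarithmic scales

$$b\equiv\lceil L^{0.9}\rceil,\qquad s\equiv b^2,\qquad R\equiv L^{1.1},\qquad J\equiv\lceil L/\sqrt{\log L}\,\rceil.\tag{3.2}$$

Fix also an integer $k$ with $(1-10\delta)(k\delta-1)>2h+1$.

A quantity is *negligible* if it is $O(n^{-C})$ for every $C$. Asymptotic bounds may depend on $(S,p,\varepsilon,k)$ and are uniform in everything else. We write $\Delta_\ell f(i)\equiv f(i+\ell)-f(i)$ and $\Delta\equiv\Delta_1$. Let $I$ be the set of integers in $[a/4,a/2]$. A subset of $I$ is *sparse* if its elements are at least $d$ apart.

3.1. *Graphs from words.* Among the $h$-vertex graphs with nonzero coefficients in (1.1), let $F_0$ be one with the fewest edges. Label its vertices $1,\ldots,h$ and choose a spanning tree rooted at $1$.

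For a word $x$ in the letters $1,\ldots,h$, define a graph $\Gamma(x)$ on the positions of $x$ as follows. Two positions whose letters form a nontree edge of $F_0$ are adjacent. Two positions whose letters form a tree edge are adjacent iff the parent letter comes first. There are no other edges.

The *trace* of $x$ is the subsequence obtained by retaining each letter independently with probability $p$. Applying $\Gamma$ to the trace gives a sample from $\Gamma(x)$.

For a fixed word $Y$, let $W\equiv1^sY$, where $1^s$ is a run of $s$ copies of the letter $1$. Number the blocks of $W^a$ as $0,\ldots,a-1$. For $A\subseteq I$ and an integer $t\ge0$, let $x_{A,t}$ be the word obtained from $W^a$ by replacing block $i$ with $1^{s+t}Y$ for every $i\in A$.

PROPOSITION 3.1. *The word $Y$ can be chosen, depending on $S$ only, so that the following holds for large $n$. There is a polynomial $r$ of degree $h-1$, with $\Delta^{h-1}r$ a nonzero integer, such that, for every $A\subseteq I$, $S(\Gamma(x_{A,t}))$ is a polynomial in $t$ of degree at most $h$ with derivative $\sum_{i\in A}r(i)$ at $t=0$.*

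This $Y$ is used from now on. For the number of edges one may take $Y=2$.

3.2. *Integer approximation of small weights.* The next proposition specifies the blocks to be perturbed.

PROPOSITION 3.2. *Let $1\le M\le\sqrt a$ and $1\le\ell\le a/(20h)$ be integers. There are $O(a^{2\delta})$ sparse sets $A_j$, signs $\sigma_j=\pm1$ and real weights $(w_i,i\in I)$ with*

$$\Big(\sum_iw_i^2\Big)^{1/2}=O(M\ell^{h-1}a^{1/2-h}),\tag{3.3}$$

*such that $Tf\equiv\sum_j\sigma_j\sum_{i\in A_j}f(i)$ has the following properties.*

(i) *If $f$ is a polynomial of degree at most $h-1$, then $Tf=M\ell^{h-1}\Delta^{h-1}f$.*

(ii) *If $f$ maps $I$ into a normed space and $\|\Delta^mf\|\le a^{-m/2}$ wherever defined, for $0\le m\le k$, then*

$$\Big\|Tf-\sum_iw_if(i)\Big\|=O(a^{1-k\delta}).\tag{3.4}$$

3.3. *The two graphs.* Let $\lambda\equiv\operatorname{lcm}(1,\ldots,J)$ and define the integers

$$\omega_t\equiv(-1)^{t-1}\frac\lambda t\binom Jt,\qquad1\le t\le J.\tag{3.5}$$

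Since $\lambda\le3^J$ [10], we have $\sum_t|\omega_t|\le6^J=n^{o(1)}$.

Form two lists of words. For each $j$ and $t$, place $|\omega_t|$ copies of $x_{A_j,t}$ in the first list if $\sigma_j\omega_t>0$, and in the second otherwise. For large $n$, each list has fewer than $K$ entries. Append copies of $W^a$ until each has $K+K^3$ entries. Let $G$ and $G'$ be the disjoint unions of the graphs $\Gamma(x)$ over the respective lists, completed to $n$ vertices with isolated vertices. The completion is possible because

$$(K+K^3)\,a\,(s+J+|Y|)=n^{1-\delta+o(1)}.$$

For suitable $M$ and $\ell$, these are the graphs of Theorem 2.2.

**4. Information bounds.** For signed measures, $\|\cdot\|_1$ is the sum of the absolute masses. For functions, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms under a reference law $Q$ or its powers.

4.1. *One word.* Let $Q$ and $Q_{A,t}$ be the laws of the traces of $W^a$ and $x_{A,t}$. The following theorem provides scores for the discrete perturbations.

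THEOREM 4.1. *There are real functions $\rho_i\in L_2(Q)$, $i\in I$, with the following properties for large $n$.*

(i) *For all real $v_i$, $\|\sum_iv_i\rho_i\|_2\le n^{o(1)}(\sum_iv_i^2)^{1/2}$.*

(ii) *For $0\le m\le k$, $\|\Delta^m\rho_i\|_1\le n^{o(1)}a^{-m/2}$, the differences being taken in $i$.*

(iii) *For every sparse $A$, there is an entire map $t\mapsto f_{A,t}\in L_2(Q)$, real for real $t$, with $f_{A,0}=0$, $\int f_{A,t}\,dQ=0$ and*

$$\|f_{A,t}\|_2\le1,\qquad|t|\le R,\tag{4.1}$$

*such that both*

$$\max_{t=0,\ldots,J}\|Q_{A,t}-(1+f_{A,t})Q\|_1\qquad\text{and}\qquad\Big\|\partial_tf_{A,t}|_{t=0}-\sum_{i\in A}\rho_i\Big\|_1\tag{4.2}$$

*are negligible.*

4.2. *Unordered observations.* Now let $Q$, $P_l$ and $P_l'$, $l\le K$, be any probability measures on a countable set. Let $\mathbf P$ be the law of the multiset formed by one observation from each $P_l$ and $K^3$ observations from $Q$, all independent. Define $\mathbf P'$ in the same way from the $P_l'$.

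THEOREM 4.2. *Let $f_l$, $f_l'$ and $g$ be real functions with mean zero under $Q$ and $L_2(Q)$ norms at most one, with $f_K'=0$. Suppose that, for some $\eta\le1/K$ and all $l$,*

$$\|P_l-(1+f_l)Q\|_1\le\eta,\qquad\|P_l'-(1+f_l')Q\|_1\le\eta,$$

*and that*

$$\Big\|\sum_l(f_l-f_l')-g\Big\|_1\le\eta,\qquad\max_{2\le m\le K}\Big\|\sum_l\{f_l^{\otimes m}-(f_l')^{\otimes m}\}\Big\|_1\le\eta.\tag{4.3}$$

*Then $H^2(\mathbf P,\mathbf P')\le C(\|g\|_2^2+K\eta)$ for a universal constant $C$.*

**5. Proofs.** We first prove the two propositions, then Theorems 4.1 and 4.2, and finally Theorems 2.2 and 2.1.

PROOF OF PROPOSITION 3.1. Work with polynomials in noncommuting variables $z_1,\ldots,z_h$, modulo terms of degree above $h$. For a word $x$, let $\pi(x)\equiv(1+z_{x_1})(1+z_{x_2})\cdots$. Its coefficients count the subsequences of $x$. Define a linear functional $c$ by

$$c(z_{u_1}\cdots z_{u_m})\equiv\sum_{|F|=m}\alpha_F\operatorname{sub}(F,\Gamma(u_1\cdots u_m)).$$

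Classifying subgraphs by their vertex sets gives $S(\Gamma(x))=c(\pi(x))$.

For $y=\sum_jy_jz_j$, put $\operatorname{ad}_y(v)\equiv yv-vy$ and $\Phi(y)\equiv c(\operatorname{ad}_y^{h-1}z_1)$. We show that the polynomial $\Phi$ is not identically zero. If $u$ is a permutation of the alphabet, then $\Gamma(u)$ is a spanning subgraph of $F_0$. It equals $F_0$ iff every parent precedes its children in $u$. By the minimality of $F_0$, the value of $c$ on the corresponding monomial is $\alpha_{F_0}$ in that case and zero otherwise.

All contributing permutations begin with $1$. The only monomial in $\operatorname{ad}_{z_{u_h}}\cdots\operatorname{ad}_{z_{u_2}}z_1$ that begins with $z_1$ is $(-1)^{h-1}z_1z_{u_2}\cdots z_{u_h}$. Hence the coefficient of $y_2\cdots y_h$ in $\Phi$ is $(-1)^{h-1}\alpha_{F_0}$ times the number of contributing permutations, which is nonzero.

Choose $y$ with nonnegative integer coordinates and $\Phi(y)\ne0$, and let $Y$ be a word with these letter counts. The polynomial $s\mapsto\Phi(sz_1+y)$ is nonzero at zero. Its value is therefore a nonzero integer for all large integers $s$.

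Let $\pi_0\equiv\pi(W)$. Lengthening block $i$ inserts the factor $(1+z_1)^t$ in front of that block. Thus, $S(\Gamma(x_{A,t}))$ is a polynomial of degree at most $h$ in $t$, with derivative $\sum_{i\in A}r(i)$ at zero, where

$$r(i)\equiv c\big(\pi_0^i\log(1+z_1)\,\pi_0^{a-i}\big).$$

Each difference in $i$ replaces the middle factor by its commutator with $\pi_0$ and lowers the last exponent by one. After $h-1$ differences, the middle factor is $\operatorname{ad}_{sz_1+y}^{h-1}z_1$, which has degree $h$. Consequently, $\Delta^{h-1}r=\Phi(sz_1+y)$. $\square$

PROOF OF PROPOSITION 3.2. Let $q\equiv\lfloor a^{1/2-\delta}\rfloor$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0.3]$ and to $1$ on $[0.4,\infty)$. For real $x$, put

$$\varphi(x)\equiv M\chi(xq/a)\binom x{k-1},\qquad v(x)\equiv q^{-1}(\Delta^k\varphi)(x/q).$$

The function $v$ vanishes outside $[0.3a-kq,0.4a]$. Since $\varphi^{(m)}(x)=O(M(a/q)^{k-1-m})$ for $|x|\le a/q$, we have

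$$v^{(m)}(x)=O(Ma^{-m-1})\qquad\text{for every fixed }m.\tag{5.1}$$

For integers $j$, let $U(j)$ be a nearest integer to $\varphi(j)$ and put $u_j\equiv\Delta^kU(j)$. Note that $U(j)=\varphi(j)$ unless $0.3a<jq<0.4a$. Thus, the integers $u_j$ vanish unless $jq\in[0.3a-kq,0.4a]$, and telescoping gives $\sum_ju_j=M$. Also, $|u_j|\le2^k+O(Mq/a)=O(1)$. Define

$$Tf\equiv\sum_ju_j\,\Delta_\ell^{h-1}f(jq),\qquad w_i\equiv\Delta_{-\ell}^{h-1}v(i).$$

All points involved belong to $I$ for large $n$. Part (i) is immediate, and (3.3) follows from (5.1).

The coefficient sequence of $T$ is a signed sum of $O(1)$ indicators of subsets of translates of $q\mathbb Z$. Splitting each subset according to $j$ modulo $\lceil d/q\rceil$ gives the required $O(a^{2\delta})$ sparse sets.

For (ii), let $f_*\equiv\Delta_\ell^{h-1}f$, so that $\|\Delta^mf_*\|=O(a^{-m/2})$ for $m\le k$. Then

$$Tf-\sum_iw_if(i)=\sum_j\Delta^k(U-\varphi)(j)\,f_*(jq)+\sum_i\big(q\mathbf 1\{q\mid i\}-1\big)v(i)f_*(i).$$

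After $k$ summations by parts, the first sum has norm $O(a\,q^ka^{-k/2})=O(a^{1-k\delta})$.

For the second sum, observe that a $q$-periodic sequence with mean zero, bounded by $\beta$, is the difference of another such sequence bounded by $q\beta$. Hence $q\mathbf 1\{q\mid i\}-1$ is the $k$th difference of a sequence bounded by $q^{k+1}$. By (5.1) and the product rule, $\|\Delta^k(vf_*)\|=O(Ma^{-1-k/2})$. The second sum therefore has norm $O(Mq^{k+1}a^{-k/2})=O(a^{1-k\delta})$. $\square$

LEMMA 5.1. *Let $X\sim\operatorname{Bin}(s,p)$. There are functions $\mathcal L_t$ on $\{0,\ldots,s\}$, entire in $t$ and real for real $t$, with*

$$\mathcal L_0=1,\qquad E\mathcal L_t(X)=1,\qquad\max_{|t|\le R}\max_x|\mathcal L_t(x)|\le\Lambda=n^{o(1)}.$$

*For $t=0,\ldots,J$, the distance $\|\mathcal L_t\operatorname{Bin}(s,p)-\operatorname{Bin}(s+t,p)\|_1$ is negligible.*

PROOF. The ratio of the two binomial masses at $x\le s$ extends to the entire function

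$$\mathcal L_t^*(x)\equiv(1-p)^t\prod_{j=0}^{x-1}\Big(1+\frac t{s-j}\Big).$$

On $V\equiv\{x:|x-ps|\le L^{3/2}\}$,

$$\sum_{j<x}\frac1{s-j}=-\log(1-p)+O(L^{3/2}/s),\qquad\sum_{j<x}\frac1{(s-j)^2}=O(1/s).$$

Since $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$, it follows that

$$|\mathcal L_t^*(x)|\le\exp\{O(RL^{3/2}/s+R^2/s)\}=\exp\{O(L^{0.8})\}$$

for $x\in V$ and $|t|\le R$. Set

$$\mathcal L_t\equiv1+(\mathcal L_t^*-1)\mathbf 1_V-E\{(\mathcal L_t^*-1)\mathbf 1_V\}(X).$$

For $t=0,\ldots,J$, Hoeffding's inequality shows that $\operatorname{Bin}(s+t,p)$ gives mass $\exp\{-\Omega(L^{1.2})\}$ to the complement of $V$. This proves the last assertion. $\square$

PROOF OF THEOREM 4.1. Consider the random deletion of letters from $W^a$. Let $X_i$ be the number of letters retained from the run $1^s$ of block $i$. The function $\psi\equiv\partial_t\mathcal L_t|_{t=0}$ satisfies $E\psi(X_i)=0$, and $|\psi|\le\Lambda$ by Cauchy's inequality. Define

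$$\rho_i\equiv E[\psi(X_i)\mid\text{trace}].$$

The $X_i$ are independent and conditional expectation is a contraction in $L_2$. This proves (i).

*Ambiguous pieces.* Let $\tau$ be the word consisting of $\lfloor pbs\rfloor$ copies of the letter $1$. Let $\gamma$ be the product of the probabilities that $W^b$ and $W^{b+1}$ have trace $\tau$. In either word, all copies of $Y$ are deleted with probability $e^{-O(b)}$. Moreover,

$$P\{\operatorname{Bin}(m,p)=x\}\ge\frac1{m+1}\exp\Big\{-\frac{(x-mp)^2}{mp(1-p)}\Big\},$$

by the standard entropy lower bound for binomial masses and the bound of relative entropy by the chi-square divergence. For $m\in\{bs,(b+1)s\}$ and $x=\lfloor pbs\rfloor$, the exponent is $O(s/b)=O(b)$ in absolute value. Hence

$$\gamma\ge e^{-O(b)}=n^{-o(1)}.\tag{5.2}$$

*A random partition of the blocks.* Let $d_*$ be either $d$ or $\lfloor a/4\rfloor$, and let $i_1<\cdots<i_\nu$ be points of $I$ at least $d_*$ apart. Then $\nu d_*\le a/2$. Let $B$ be the largest even integer not exceeding $d_*/\{4(b+1)\}$.

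We first make a deterministic layout on *nominal* indices $0,\ldots,a-1$. For $j\le\nu$, zone $j$ occupies the $B(b+1/2)$ indices immediately before $i_j-\lfloor d_*/4\rfloor$ and consists of $B$ *flexible pieces*. A terminal zone occupies the last $\nu B(b+1/2)\le a/8$ indices and consists of $\nu B$ flexible pieces. Every remaining index is a *single piece*. The single pieces between zone $j$ and the next zone form *segment $j$*. This segment includes all nominal indices within $\lfloor d_*/4\rfloor$ of $i_j$.

Pair each flexible piece in zones $1,\ldots,\nu$ with its own partner in the terminal zone. For each pair, draw a fair bit $\xi$, independently of everything else. Assign $b+\xi$ blocks to the piece and $b+1-\xi$ blocks to its partner. Assign one block to each single piece. The total is always $a$, so that the pieces, in their fixed order, partition $W^a$.

Let $O_j$ be the sum of $\xi-1/2$ over zones $1,\ldots,j$. The single piece with nominal index $u$ in segment $j$ is the block with actual index $u+O_j$. Denote its retained count by $X_u^\circ\equiv X_{u+O_j}$.

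Call a pair *blind* if both of its pieces have trace $\tau$. This has probability $\gamma$ for either value of $\xi$. Let $\mathcal G$ be generated by the traces of all pieces, the counts $X_u^\circ$, and the bits of the pairs that are not blind. The construction has three properties:

(a) The trace of $W^a$ is $\mathcal G$-measurable, being the concatenation of the traces of the pieces.

(b) The counts and traces of the single pieces are i.i.d. across pieces, and independent of the bits and of the traces of the flexible pieces.

(c) Given $\mathcal G$, the bits of the blind pairs are independent and fair.

Let $\mathcal E\in\mathcal G$ be the event that each of the zones $1,\ldots,\nu$ has at least $\gamma B/2$ pieces in blind pairs. By (5.2) and the Chernoff bound, $P(\mathcal E^c)$ is negligible.

*Proof of* (ii). The case $m=0$ is clear. Otherwise take $\nu=1$, $i_1=i$ and $d_*=\lfloor a/4\rfloor$. Since $|O_1|\le B/2=o(a)$, blocks $i,\ldots,i+m$ always lie in segment $1$. For each such block $i'$,

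$$E[\psi(X_{i'})\mid\mathcal G]=\sum_u\psi(X_u^\circ)\,P(O_1=i'-u\mid\mathcal G).$$

Given $\mathcal G$, $O_1$ is a translate of a $\operatorname{Bin}(Z,1/2)$ variable, where $Z$ is the number of blind pairs. By unimodality, the first difference of the $\operatorname{Bin}(z,1/2)$ mass function has $\ell_1$ norm at most $2z^{-1/2}$. Writing $\operatorname{Bin}(Z,1/2)$ as a convolution of $m$ nearly equal binomial laws shows that its $m$th difference has norm $O(Z^{-m/2})$.

On $\mathcal E$ we have $Z\ge an^{-o(1)}$. The contribution of $\mathcal E^c$ is at most $2^m\Lambda P(\mathcal E^c)$. Part (ii) now follows from (a).

*Proof of* (iii). Take $A=\{i_1,\ldots,i_\nu\}$ and $d_*=d$. Let $\mathcal C$ be the set of $j$ for which block $i_j$ lies in segment $j$. By Hoeffding's inequality,

$$P(|\mathcal C|<\nu)\le2\nu\exp(-2\lfloor d/4\rfloor^2/a),\tag{5.3}$$

which is negligible. Define

$$V_t\equiv\mathbf 1_{\mathcal E^c}+\mathbf 1_{\mathcal E}\prod_{j\in\mathcal C}\mathcal L_t(X^\circ_{i_j-O_j}),\qquad f_{A,t}\equiv E[V_t\mid\text{trace}]-1.$$

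This function is entire in $t$, is real for real $t$, and vanishes at $t=0$. By (b), $EV_t=1$.

To bound its norm, let $V_t'$ and $O_j'$ be obtained by resampling the bits of the blind pairs. By (a) and (c),

$$1+\|f_{A,t}\|_2^2\le E\big|E[V_t\mid\mathcal G]\big|^2=E\,V_t\overline{V_t'}.$$

On $\mathcal E$, integrate first over the single pieces. Segment $j$ contributes the factor $1$, unless the two products use the same piece of that segment. In the latter case $O_j=O_j'$, and the factor lies in $[1,\Lambda^2]$. Thus,

$$E\,V_t\overline{V_t'}\le P(\mathcal E^c)+E\,\mathbf 1_{\mathcal E}\prod_{j=1}^\nu\big(1+\Lambda^2\mathbf 1\{O_j=O_j'\}\big).\tag{5.4}$$

Given the set of blind pairs, $O_j-O_j'$ has independent increments. On $\mathcal E$, its increment over $m$ consecutive zones is zero with probability at most $(m\gamma B/2)^{-1/2}$. Expand the product in (5.4) and sum over the gaps between the selected indices. Its conditional expectation is at most $\sum_{j\ge0}\kappa^j$, where

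$$\kappa\equiv\Lambda^2\sum_{m=1}^\nu(m\gamma B/2)^{-1/2}=O\Big(\Lambda^2\sqrt{\frac{ab}{\gamma d^2}}\Big)\le a^{-\delta}n^{o(1)}.$$

For large $n$ we have $\kappa\le1/2$, so that (5.4) is at most $2$. This proves (4.1).

For an integer $0\le t\le J$, condition on the bits and on the traces of the flexible pieces. Their law is unchanged under weighting by $V_t$. On $\mathcal E$, the weighting replaces the laws of the independent counts $X_{i_j}$, $j\in\mathcal C$, by signed measures within a negligible $\eta_0$ of $\operatorname{Bin}(s+t,p)$. Substituting these binomial laws costs at most $(1+\eta_0)^\nu-1$ in norm, which is negligible. On $\mathcal E\cap\{|\mathcal C|=\nu\}$, the substitution lengthens precisely the blocks in $A$. By (5.3), the first quantity in (4.2) is negligible.

Finally, $\partial_tV_t|_{t=0}=\sum_{i\in A}\psi(X_i)$ on the same event, and both sides are always bounded by $\nu\Lambda$. Hence the second quantity in (4.2) is negligible as well. $\square$

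PROOF OF THEOREM 4.2. Finite signed measures on finite multisets form a commutative Banach algebra, with multiplication induced by the union of multisets. In this algebra, $\mathbf P=Q^{K^3}\prod_lP_l$. Put $x_l\equiv f_lQ$ and $x_l'\equiv f_l'Q$, and let $e_m$ and $e_m'$ be their elementary symmetric polynomials.

The measure $x_l'Q^{K^2}$ is the image of a signed measure on ordered $(K^2+1)$-tuples whose density is the average of $f_l'$ over the coordinates. This average has $L_2$ norm at most $1/K$, so that $\|x_l'Q^{K^2}\|_1\le1/K$. Allocating $K^2$ copies of $Q$ to each factor of each monomial gives

$$\sum_{m=0}^K\|e_m'Q^{K^3}\|_1\le\sum_{m=0}^K\binom KmK^{-m}\le3.\tag{5.5}$$

Let $d_m\equiv\sum_l\{x_l^m-(x_l')^m\}$ and $\beta\equiv\|g\|_2$. For a formal variable $\zeta$, define $b_m$ by

$$\exp\Big(\sum_{m=1}^K\frac{(-1)^{m-1}}md_m\zeta^m\Big)=1+(gQ)\zeta+\sum_{m\ge1}b_m\zeta^m.\tag{5.6}$$

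It follows from (4.3) that

$$\sum_m\|b_m\|_1\le e^{\beta+K\eta}-1-\beta=O(\beta^2+K\eta).\tag{5.7}$$

Modulo $\zeta^{K+1}$, the product of (5.6) and $\prod_l(1+x_l'\zeta)$ is $\prod_l(1+x_l\zeta)$. Hence

$$e_m=e_m'+(gQ)e_{m-1}'+\sum_{j<m}e_j'b_{m-j},\qquad1\le m\le K.$$

Multiply by $Q^{K^3+K-m}$ and sum over $m$. Since $e_K'=0$, (5.5) and (5.7) yield

$$\Big\|Q^{K^3}\prod_l(Q+x_l)-(Q+gQ)\,Q^{K^3-1}\prod_l(Q+x_l')\Big\|_1=O(\beta^2+K\eta).$$

Replacing $Q+x_l$ and $Q+x_l'$ by $P_l$ and $P_l'$ costs $O((1+\eta)^K-1)=O(K\eta)$. Therefore,

$$\mathbf P-\mathbf P'=\mu_1+\mu_2,\qquad\mu_1\equiv(gQ)\,Q^{K^3-1}\prod_lP_l',\qquad\|\mu_2\|_1=O(\beta^2+K\eta).$$

The density of $\mu_1$ with respect to $\mathbf P'$ is the conditional expectation, given the multiset, of $g$ evaluated at one of the observations from $Q$. Its $L_2(\mathbf P')$ norm is at most $\beta$.

At points where $|\mu_2|\ge|\mu_1|$, we have $(\sqrt{\mathbf P}-\sqrt{\mathbf P'})^2\le|\mathbf P-\mathbf P'|\le2|\mu_2|$. At all other points, $(\sqrt{\mathbf P}-\sqrt{\mathbf P'})^2\le4\mu_1^2/\mathbf P'$. Summing gives $H^2(\mathbf P,\mathbf P')\le2\|\mu_2\|_1+4\beta^2$. $\square$

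LEMMA 5.2. *For every polynomial $f$ of degree at most $J$,*

$$\sum_{t=1}^J\omega_t\{f(t)-f(0)\}=\lambda f'(0).\tag{5.8}$$

*If $f$ is entire with values in a Banach space and $\|f(t)\|\le1$ for $|t|\le R$, then, for large $n$,* (5.8) *holds with an error of norm at most $(6J/R)^J$, which is negligible.*

PROOF. The polynomial $\{f(t)-f(0)\}/t$ has degree less than $J$. Its $J$th difference at zero vanishes, and this is (5.8). In the analytic case, the $m$th Taylor coefficient has norm at most $R^{-m}$. The error is thus at most $6^J\sum_{m>J}(J/R)^m\le(6J/R)^J$. By (3.2), $J\log(R/(6J))/L\to\infty$. $\square$

PROOF OF THEOREM 2.2. Set

$$\ell\equiv\min\big\{\lceil D^{1/(h-1)}\rceil,\lfloor a/(20h)\rfloor\big\},\qquad M\equiv\lceil D/\ell^{h-1}\rceil.$$

Then $D\le M\ell^{h-1}\le2^hD$. Since $10\delta h<\varepsilon$, we also have $M\le\sqrt a$ for large $n$. Let $G$ and $G'$ be the graphs of Section 3.3.

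The total lengths of the two lists differ by $\sum_j\sigma_j|A_j|\sum_tt\omega_t=\lambda T1$. This is zero by Proposition 3.2(i), since $h\ge2$. Both graphs therefore receive the same number of additional isolated vertices. As the patterns in (1.1) are connected, $S$ is additive over disjoint unions. By (5.8) and Propositions 3.1 and 3.2(i),

$$|S(G)-S(G')|=\lambda|Tr|=\lambda M\ell^{h-1}|\Delta^{h-1}r|\ge D.$$

A sample from either graph can be generated by the same rule from the multiset of traces of its words: apply $\Gamma$, take the disjoint union, and add an independent binomial number of isolated vertices. It thus suffices to bound the Hellinger distance between the two multisets.

We apply Theorem 4.2 to the trace laws of the first $K$ entries of each list. Associate $f_{A_j,t}$ with $x_{A_j,t}$ and the zero function with $W^a$. Let

$$g\equiv\lambda\sum_iw_i\rho_i,\qquad\eta\equiv n^{-2h-1}.$$

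By Theorem 4.1(i) and (3.3),

$$\|g\|_2\le n^{o(1)}Da^{1/2-h}\le Dn^{1/2-h+\varepsilon/3}\le1.\tag{5.9}$$

The hypotheses on the individual laws hold by Theorem 4.1(iii). To check (4.3), note that

$$\sum_l\{f_l^{\otimes m}-(f_l')^{\otimes m}\}=\sum_j\sigma_j\sum_{t=1}^J\omega_tf_{A_j,t}^{\otimes m}.\tag{5.10}$$

Each map $t\mapsto f_{A_j,t}^{\otimes m}$ is entire, vanishes at zero, and has $L_1$ norm at most one for $|t|\le R$. For $m\ge2$, its derivative at zero also vanishes. By Lemma 5.2, (5.10) is then negligible, uniformly in $m$.

For $m=1$, Lemma 5.2 and (4.2) show that (5.10) differs negligibly from $\lambda T\rho$. By Theorem 4.1(ii), (3.4) and the choice of $k$,

$$\|\lambda T\rho-g\|_1\le n^{o(1)}a^{1-k\delta}=o(\eta).$$

Thus, (4.3) holds. Theorem 4.2 and (5.9) give

$$H^2(P_G,P_{G'})\le C\big(D^2n^{1-2h+2\varepsilon/3}+n^{-2h}\big)\le D^2n^{1-2h+\varepsilon}$$

for large $n$. $\square$

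PROOF OF THEOREM 2.1. A copy of $F$ survives with probability $p^{|F|}$, so that (1.2) is unbiased. Vertex-disjoint copies survive independently, and there are $O(n^{2h-1})$ pairs of copies sharing a vertex. Hence $\operatorname{Var}(\widehat S)=O(n^{2h-1}/N)$. Since $S(G)$ is an integer, Chebyshev's inequality gives the upper bound in (2.2).

For the lower bounds, let $1\le N\le n^{2h-1-\varepsilon}$. Apply Theorem 2.2 with $\varepsilon/4$ in place of $\varepsilon$ and $D^2=n^{2h-1-\varepsilon/2}/N$. The laws of the $N$ samples under the two graphs have squared Hellinger distance at most $NH^2(P_G,P_{G'})\le n^{-\varepsilon/4}$. Their total variation distance is therefore at most $n^{-\varepsilon/8}$.

For every real $x$, $\{x-S(G)\}^2+\{x-S(G')\}^2\ge D^2/2$. Integrating against the minimum of the two laws gives

$$\mathcal R(n,N)\ge\frac{D^2}4(1-n^{-\varepsilon/8})\ge\frac{n^{2h-1-\varepsilon}}N$$

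for large $n$. Moreover, since $S(G)\ne S(G')$, the probabilities of exact recovery under the two graphs sum to at most $1+n^{-\varepsilon/8}<4/3$. This proves the lower bound in (2.2). $\square$
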